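\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,algorithm,algorithmic}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newcommand{\fro}[1]{\|#1\|_{\rm F}}
\newcommand{\inp}[2]{\langle #1,#2\rangle}
\def\EE{\mathbb E}\def\PP{\mathbb P}\def\RR{\mathbb R}
\def\MM{\mathbb M}\def\BB{\mathbb B}\def\TT{\mathbb T}
\def\vp{\varphi}\def\eps{\varepsilon}\def\taus{\tau_{\rm stat}}
\def\mins{\underline{\lambda}}

\begin{document}
\title{Globally Convergent and Noise-wise Optimal\\ Robust Low-rank Matrix and Tensor Estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We estimate a $d_1\times d_2$ matrix of rank $r$, with $d_1\ge d_2$, from $n$ Gaussian measurements whose noise has an unknown law $P$. Shen, Li, Cai and Xia proved that Riemannian sub-gradient descent reaches an error of order $(rd_1/n)^{1/2}$. They require a warm start, a finite $1+\eps$ moment, two-sided density bounds, and stepsizes that depend on unknown quantities. We remove all four requirements with a projected gradient method that learns its loss from the residuals. It starts from zero, needs only $n\gtrsim rd_1$, and halves an error bound at every iteration. We then prove optimality for the individual law $P$. The error is governed by the Fisher information of the Gaussian smoothings of $P$. It matches a lower bound, up to constants, for log-concave laws and for a broad class of heavy-tailed laws. Under Pareto noise it is of order $rd_1/n$. For every law with finite Fisher information $I$ and $r=o(d_1)$, one more step attains the exact minimax squared error $(1+o(1))r(d_1+d_2)/(nI)$, with no lower bound on the singular values. Two counterexamples show that noise-wise optimality cannot extend to all laws. For Tucker tensors we remove the moment conditions and make the dependence of the sample size on the condition number logarithmic.
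\end{abstract}

\section{Introduction}
Suppose that we observe $n\ge3$ independent pairs $(X_i,Y_i)$ from the trace regression model
\begin{equation}\label{eq:model}
Y_i=\inp{X_i}{M^*}+\xi_i .
\end{equation}
The unknown $M^*$ lies in the set $\MM_r$ of $d_1\times d_2$ matrices of rank at most $r$, where $d_1\ge d_2\ge r$. Each $X_i$ has i.i.d.\ $N(0,1)$ entries. The noise $\xi_i$ is independent of $X_i$ and has law $P$. It need not be centered, symmetric or integrable.

Heavy tails are usually handled by a robust loss, combined with either a nuclear norm penalty \citep{EG} or a non-convex sub-gradient method \citep{TMC,MF}. \citet{S22} showed that Riemannian sub-gradient descent (RsGrad) is both fast and accurate. Their Theorem~2 concerns noise with median zero, a finite $1+\eps$ moment, and a bounded density that is at least $1/b_0$ on $[-30\gamma,30\gamma]$, where $\gamma=\EE|\xi|$. If RsGrad starts within a small multiple of $\sigma_r(M^*)$ from $M^*$, it converges linearly to Frobenius error $O(b_0\sqrt{rd_1/n})$. Its stepsizes depend on the initial error and on the density bounds. The initialization in their Theorem~5 needs $n\gtrsim\kappa^2r^2d_1\log d_1$, where $\kappa$ is the condition number, and a signal-to-noise condition. The later paper \citet{S23} adds sparse regression, correlated designs and contamination, and retains the moment and density conditions.

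The rate $\sqrt{rd_1/n}$ is optimal in the sense that it cannot be improved under Gaussian noise. One would prefer an estimator that does as well as the best estimator designed for the actual law $P$. We call this \emph{noise-wise optimality}. For regular laws in fixed dimension it is the classical problem of adaptive estimation \citep{Stone,Bickel}. \citet{Feng} learn the best convex loss by score matching, and \citet{MRY} adapt to the noise in entrywise matrix denoising. For a location parameter, finite-sample rates are known in terms of smoothed Fisher information \citep{GLPV} and of the Hellinger modulus \citep{CV,WG}.

The closest work on noise-wise rates is \citet{CS}, on vector regression. Their adaptive estimators nearly match the known-noise risk when $P$ is symmetric and log-concave, or a mixture of such laws. They also prove a Hellinger lower bound for symmetric unimodal noise and study computational barriers. Our rates overlap with theirs when $d_2=1$ and $P$ is symmetric and log-concave, uniform noise included.

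This paper has four contributions.
\begin{enumerate}
\item Theorem~\ref{thm:any} gives global linear convergence for every $P$ once $n\gtrsim rd_1$. It implies the error bound of \citet{S22} without their conditions on the start, the moments and the stepsizes, and it needs no density.
\item Theorems~\ref{thm:upper} and~\ref{thm:lower} bound the error from above and below by one functional of $P$. The bounds match up to constants under a growth condition that allows asymmetric, discontinuous and heavy-tailed densities. Proposition~\ref{prop:no} shows that some restriction on $P$ is unavoidable.
\item Theorem~\ref{thm:exact} attains the exact minimax constant for every unknown law with finite Fisher information.
\item Theorem~\ref{thm:tensor} carries the upper bounds of Theorems~\ref{thm:any} and~\ref{thm:upper} to tensors and improves the initialization of \citet{S22}.
\end{enumerate}
The standard Gaussian design, which is that of \citet{S22}, is essential to our proofs.

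Section~\ref{sec:alg} defines the algorithm and Section~\ref{sec:gen} gives its general guarantee. Section~\ref{sec:app} derives the statistical consequences. Sections~\ref{sec:init} and~\ref{sec:tensor} treat the inputs of the algorithm and the tensor case. Proofs are in the appendices. The letters $c,C$ denote positive absolute constants that may change between lines, and $Z$ is a standard normal variable independent of $\xi\sim P$.

\section{Smoothed Robust Losses and Score Gradient Descent}\label{sec:alg}
Let $g_\tau$ be the $N(0,\tau^2)$ density and let $\Lambda_\tau(y)=e^{-|y|/\tau}/(2\tau)$. A \emph{profile} is a measurable function $\vp:\RR\to[-1,1]$. At scale $\tau$ it defines the loss whose derivative is $\psi=\vp*g_\tau$. The profile $\vp={\rm sign}$ gives the smoothed absolute loss of \citet{FGH}. Other profiles may give non-convex losses.

Fix a confidence parameter $D\ge rd_1$. For a step function $\vp$ with finitely many jumps, let $k(\vp)$ count its jump points other than $0$, and put
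\[
\delta(\vp)=\frac{D+k(\vp)\log n}{n}.
\]
At each scale we also allow a list of at most $n$ \emph{prescribed} profiles, chosen independently of the data and assigned $k(\vp)=1$. This list is empty except in Theorem~\ref{thm:upper}(a).

Given $M\in\MM_r$ with residuals $R_i=Y_i-\inp{X_i}{M}$, define
\[
G=\frac1n\sum_{i=1}^n\psi(R_i)X_i,\qquad
\hat A=\frac\tau n\sum_{i=1}^n\psi'(R_i),\qquad
\hat V=\frac1n\sum_{i=1}^n(\vp^2*\Lambda_\tau)(R_i).
\]
Here $-G$ is the gradient of the empirical loss, $\hat A$ measures its curvature, and $\hat V$ controls the variance of $G$. A profile is \emph{certified} if
\begin{equation}\label{eq:cert}
\hat A-\hat V\ge C_0\,\delta(\vp),
\end{equation}
where $C_0$ is a sufficiently large absolute constant. The left side is a variant of the score matching criterion \citep{Hyv,Feng}.

Let $\hat q(y)=n^{-1}\sum_i\Lambda_\tau(R_i-y)$. The \emph{grid} consists of $0$ and the quantiles of $\hat q$ at levels $j/n$, $1\le j<n$. The \emph{candidates} are the step profiles that jump only on the grid, together with the prescribed profiles.

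\begin{algorithm}
\caption{Score Gradient Descent (ScoreGrad)}\label{alg}
\begin{algorithmic}
\STATE \textbf{Input:} data, $M_0\in\MM_r$, a scale $\tau_0>0$, an iteration limit $L$.
\FOR{$l=0,\dots,L-1$}
\STATE Set $\tau=2^{-l}\tau_0$ and compute the residuals of $M_l$.
\STATE Find a candidate maximizing $\hat A-\hat V-C_0\delta(\vp)$. If it is not certified, return $\hat M=M_l$.
\STATE Set $M_{l+1}={\rm SVD}_r(M_l+\tau G/\hat A)$.
\ENDFOR
\STATE \textbf{Output:} $\hat M=M_L$.
\end{algorithmic}
\end{algorithm}

Here ${\rm SVD}_r$ is a best rank-$r$ approximation, so the update is a singular value projection step \citep{JMD}. Unlike RsGrad, it does not project the gradient onto a tangent space. This is what permits an arbitrary start.

\paragraph*{Computation.}
With $\hat a(y)=\tau n^{-1}\sum_i g_\tau'(R_i-y)$, we have
\begin{equation}\label{eq:dp}
\hat A-\hat V=\int(\vp\hat a-\vp^2\hat q),\qquad |\hat a|\le C\hat q.
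\end{equation}
On an interval $S$, the best constant value of $\vp$ is $\int_S\hat a/(2\int_S\hat q)$, clipped to $[-1,1]$. Dynamic programming over the position of the last jump therefore finds the best step profile in $O(n^2)$ operations. The gradient and the SVD cost $O(nd_1d_2)$ when $n\ge d_2$, the same order as an iteration of RsGrad.

\section{General Convergence Performance}\label{sec:gen}
Let $p_t=P*g_t$ be the density of $\xi+tZ$. At scale $\tau$, the population counterparts of $\hat A$ and $\hat V$ are
\[
A_u(\vp)=-\tau\int\vp\,p_u',\qquad V(\vp)=\int\vp^2\,(P*\Lambda_\tau).
\]
Call $\tau$ \emph{informative} if, for every $u\in[\tau,\sqrt2\tau]$, some step profile or prescribed profile satisfies
\begin{equation}\label{eq:inf}
A_u(\vp)\ge C_1\big(V(\vp)+\delta(\vp)\big).
\end{equation}
The absolute constant $C_1$ is chosen after $C_0$. The jumps of $\vp$ in \eqref{eq:inf} may lie anywhere. Let $\taus$ be the supremum of the scales that are not informative, with $\sup\emptyset=0$. It does not depend on $M^*$.

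\begin{proposition}\label{prop:main}
Let $P$ be any law. Let $M_0\in\MM_r$ and $\tau_0\ge\fro{M_0-M^*}$ be independent of the data. With probability at least $1-Le^{-D}$, every computed iterate satisfies $\fro{M_l-M^*}\le2^{-l}\tau_0$, and the algorithm does not stop early at an informative scale. In particular,
\begin{equation}\label{eq:main}
\fro{\hat M-M^*}\le\max\{2^{-L}\tau_0,\ \taus\}.
\end{equation}
\end{proposition}

One can take $M_0=0$ and compute $\tau_0$ as in Section~\ref{sec:init}. It then remains to bound $\taus$.

\paragraph*{Comparison with prior works.}
By Stein's identity, the expected gradient is parallel to $M-M^*$ for any loss and any noise. This fact is familiar from single-index models \citep{PVY}, and \citet{MF} use it for the absolute loss. We combine it with a deviation bound that is uniform over profiles and scales with their variance. That bound lets the data choose the loss and the stepsize. It also replaces the two stepsize regimes of \citet{S22} by a single rule.

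\section{Applications}\label{sec:app}
\subsection{Arbitrary noise}
\begin{theorem}\label{thm:any}
For every law $P$, the following bounds can be used in \eqref{eq:main}.
\begin{enumerate}
\item[(a)] If $\PP(|\xi|\le q)\ge C\sqrt{D/n}$, then $\taus\le q$.
\item[(b)] Let $\delta=(D+\log n)/n$. If some closed interval of length $b\ge0$ has probability at least $\pi_0\ge C\sqrt\delta$, then $\taus\le Cb\sqrt\delta/\pi_0$.
\end{enumerate}
\end{theorem}

Take $D=rd_1$ and $n\ge Crd_1$. Under the density lower bound of \citet{S22}, part (a) applies with $q=\min\{Cb_0\sqrt{rd_1/n},30\gamma\}$. This recovers the error in their Theorem~2. By Markov's inequality, part (b) gives $\taus\le C\gamma\sqrt{(rd_1+\log n)/n}$ without any density. Part (b) also covers Cauchy noise, and it gives $\taus=0$ when $P$ has an atom of mass at least $C\sqrt\delta$. The factor $1/\pi_0$ is the one known for convex estimators under oblivious outliers \citep{dOrsi}.

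\subsection{Noise-wise optimal rates}
Write $I(p)=\int(p')^2/p$ for Fisher information, and define
\[
J(t)=t^2I(p_t)\in(0,1],\qquad \rho_P(\delta)=\sup\{t>0:J(t)\le\delta\}.
\]
The equation $J(t)=\text{dimension}/n$ appears in the proportional asymptotics of unstructured M-estimation \citep{Bean}. We show that $J$ also controls the low-rank problem in finite samples.

Say that $P$ has \emph{at most $\nu$ modes} if, for each $t>0$, the line splits into at most $2\nu$ intervals on which $p_t$ is monotone. Gaussian convolution is variation diminishing \citep{Karlin}, so it suffices that $P$ has a density with this property.

\begin{theorem}\label{thm:upper}
There is an absolute constant $C_2$ such that $\taus\le\rho_P(C_2\delta)$ in each of the following cases.
\begin{enumerate}
\item[(a)] $P$ is arbitrary and known, the prescribed profiles are those of Appendix~\ref{app:upper}, and $\delta=(D+\log n)/n$.
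\item[(b)] $P$ is unknown with a log-concave density, and $\delta=(D+\log^2n)/n$.
\item[(c)] $P$ is unknown with at most $\nu$ modes, and $\delta=D/n+(\nu\log^2n/n)^{2/3}$.
\end{enumerate}
\end{theorem}

Cases (b) and (c) use the same algorithm as Theorem~\ref{thm:any}, and it does not know $\nu$. In case (c) we have $\delta\le2D/n$ whenever $\nu^2n\log^4n\le D^3$. For fixed $\nu$ and large $d_1$, this covers every $n\le d_1d_2$.

\begin{theorem}\label{thm:lower}
Let $P$ be any law, and suppose that $t>0$ satisfies $\int_0^tJ(s)\,ds/s\le rd_1/n$. For every estimator $\hat M$, even one that knows $P$, there is $M^*\in\MM_r$ with $\PP(\fro{\hat M-M^*}>t/100)\ge1/2$.
\end{theorem}

The two theorems match when $J$ decays at least like a power at small scales.

\begin{assumption}\label{ass}
There are $a\ge1$ and $\alpha>0$ such that $J(s)\le a(s/t)^\alpha J(t)$ whenever $0<s\le t$ and $J(t)\le1/a$.
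\end{assumption}

\begin{corollary}\label{cor}
Suppose that Assumption~\ref{ass} holds, that $n\ge2C_2a\,rd_1$, and that a case of Theorem~\ref{thm:upper} applies with $\delta\le2rd_1/n$. Then every estimator has error at least $c(a,\alpha)\rho_P(C_2\delta)$, with probability at least $1/2$, at some $M^*\in\MM_r$. Thus the bound of Theorem~\ref{thm:upper} is minimax optimal for the law $P$, up to a factor depending only on $a$ and $\alpha$.
\end{corollary}

\begin{lemma}\label{lem:ex}
Assumption~\ref{ass} holds for a density $p$ of any of the following kinds.
\begin{enumerate}
\item[(a)] $p$ is log-concave. Then $\alpha=1$, the constant $a$ is absolute, and $J(t)$ is within absolute constant factors of $H(t)=\int(\sqrt{p(y-t)}-\sqrt{p(y)})^2dy$.
\item[(b)] $I(p)<\infty$. Then $J(t)\sim I(p)t^2$ as $t\to0$.
\item[(c)] $p$ is bounded, has finitely many monotone pieces, and has a jump. Then $J(t)\asymp t$ as $t\to0$.
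\end{enumerate}
\end{lemma}

For Pareto noise of any tail index, and for half-Cauchy, exponential or uniform noise, the optimal error in the range of Corollary~\ref{cor} is therefore of order $rd_1/n$. This is the square of the usual rate, and ScoreGrad attains it without knowing $P$.

\subsection{The exact constant under finite Fisher information}
Fix an unknown law with Fisher information $I<\infty$, and fix $\eta\in(0,1)$. Put $D=rd_1+2\log n$ and $\beta=d_2/d_1$. The estimator has three steps.
\begin{enumerate}
\item Compute $\tau_0$ by Lemma~\ref{lem:init}. Run ScoreGrad from zero on $\lceil\sqrt{nD}\rceil$ further observations, with $L=\max\{1,\lceil\log_2(n\tau_0)\rceil\}$. Call the output $\tilde M$.
\item Let $\hat\EE$ denote the average over the remaining $n'$ observations, and let $R=Y-\inp{X}{\tilde M}$. Put $B=\lceil\log\min\{d_1,n/D\}\rceil$. Let $\hat\psi$ minimize $\hat\EE[\psi^2(R)-2\psi'(R)]$ over $\psi=\sum_{j=0}^Bc_j\tanh^j$ with $|c_j|\le B$. This is a convex quadratic program. Set
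\[
\bar M=\tilde M+\frac{\hat\EE[\hat\psi(R)X]}{\hat\EE\hat\psi'(R)},\qquad
\hat s=\frac{\big(d_1\hat\EE\hat\psi^2(R)/n'\big)^{1/2}}{\hat\EE\hat\psi'(R)}.
\]
\item Return $\hat M=\hat s\,f_\eta(\bar M/\hat s)$. The function $f_\eta=(f_0-\eta)_+$ acts on singular values, and
\[
f_0(y)=y^{-1}\sqrt{(y^2-1-\beta)^2-4\beta}\ \text{ for }y\ge1+\sqrt\beta,\qquad f_0(y)=0\ \text{ otherwise}.
\]
\end{enumerate}
Step 2 is a one-step correction in the tradition of \citet{Bickel}. The function $f_0$ is the shrinker that is asymptotically optimal for Gaussian denoising at fixed rank \citep{GD}. Lemma~\ref{lem:den} supplies the uniform bound at growing rank that we need.

\begin{theorem}\label{thm:exact}
\begin{enumerate}
\item[(a)] If $r/d_1\to0$ and $rd_1/n\to0$, then, uniformly over $M^*\in\MM_r$ with $\fro{M^*}\le e^n$,
\[
\PP\Big(\fro{\hat M-M^*}^2>(1+\eta)\frac{r(d_1+d_2-r)}{nI}\Big)\to0 .
\]
\item[(b)] For all $n,d_1,d_2,r$ and every estimator $\hat M$, even one that knows $P$, there is $M^*\in\MM_r$ with operator norm at most $C\eta^{-1}\sqrt{rd_1/(nI)}$ such that
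\[
\PP\Big(\fro{\hat M-M^*}^2>(1-\eta)\frac{r(d_1+d_2-r)}{nI}\Big)\ge\frac{\eta^2}{32\pi^2}.
\]
\end{enumerate}
\end{theorem}

The ratio $n/(rd_1)$ may diverge arbitrarily slowly, and the singular values of $M^*$ may be arbitrarily small. The bound $e^n$ serves only to limit the number of iterations. We do not determine the exact constant when $r\asymp d_1$ or $I=\infty$.

\subsection{Limits of noise-wise optimality}
The strongest conceivable statement is that one efficient estimator is minimax optimal for every law. It fails for two separate reasons, already when $d_2=r=1$. Write $d=d_1$.

The second reason uses the continuous learning with errors problem (CLWE). Let $\theta$ be uniform on the sphere of radius $\sqrt{2d/\pi}$. Consider samples $(x,\inp x\theta+\zeta\bmod1)$ with $x\sim N(0,I_d)$ and $\zeta\sim N(0,1/(8\pi))$. The task is to distinguish polynomially many of them from samples whose second coordinate is uniform and independent of $x$. \citet{BRST} prove that a polynomial-time distinguisher would give a polynomial-time quantum algorithm for approximating worst-case lattice problems within polynomial factors.

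\begin{proposition}\label{prop:no}
\begin{enumerate}
\item[(a)] Let $n>d$. For every estimator there are a finitely supported law $P$ and a parameter $M^*$ at which its error exceeds $cd/n$ with probability at least $1/3$. An estimator that knows this $P$ recovers $M^*$ exactly, almost surely.
\item[(b)] Let $n=d^2$. There are explicit laws $P_d$ under which some estimator has error $o_p(1)$, uniformly in $M^*$. Unless CLWE has a polynomial-time distinguisher, no polynomial-time estimator has error at most $1/10$ with probability at least $1/2$ for all $M^*$ and all large $d$.
\end{enumerate}
\end{proposition}

Part (a) is a regression analogue of an impossibility result of \citet{CV}. It explains why Theorem~\ref{thm:upper} restricts the shape of an unknown law. Part (b) shows that, even for a known law, Corollary~\ref{cor} needs a condition such as Assumption~\ref{ass}.

\section{Initialization and Algorithmic Parameters}\label{sec:init}
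With $M_0=0$ we only need an upper bound $\tau_0$ on $\fro{M^*}$. A crude bound is enough, since it enters the iteration count logarithmically.

\begin{lemma}\label{lem:init}
Set aside $\lceil CD\rceil$ observations, and let $\tau_0$ be twice the median of their values $|Y_i|$. If $\PP(|\xi|\le q)\ge3/4$, then $\fro{M^*}\le\tau_0\le4\fro{M^*}+2q$ with probability at least $1-e^{-D}$.
\end{lemma}

If $\tau_0=0$ we return zero. The rank $r$ is thus the only feature of the model that must be supplied, and an upper bound on it may be used in its place. We have not tried to optimize $C_0$.

\section{Extension to Robust Low-rank Tensor Estimation}\label{sec:tensor}
Now let $M^*\in\RR^{d_1\times\dots\times d_m}$ in \eqref{eq:model} have Tucker rank $\mathbf r=(r_1,\dots,r_m)$. In this section, constants may depend on $m$. Let $\mins$ be the smallest nonzero singular value among the matricizations $M^*_{(j)}$, and let $\kappa=\max_j\|M^*_{(j)}\|/\mins$. Put $\bar r=\max_jr_j$ and $d^*=\prod_jd_j$, and take $D\ge\prod_jr_j+\sum_jr_jd_j$. The map ${\rm HOSVD}_{\mathbf r}$ projects each mode $j$ onto the top $r_j$ left singular vectors of the $j$-th matricization.

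We use two variants of Algorithm~\ref{alg}. The \emph{local} variant reuses one sample and takes a Riemannian step, as RsGrad does:
\[
M_{l+1}={\rm HOSVD}_{\mathbf r}\big(M_l+\tau\,\mathcal P_{\TT_l}(G)/\hat A\big).
\]
Here $\TT_l$ is the tangent space at $M_l$ of the manifold of rank-$\mathbf r$ tensors. The \emph{initial} variant omits $\mathcal P_{\TT_l}$, uses a fresh batch of $n_0$ observations at each iteration, and replaces $D$ by $D_0=D+\bar r\sqrt{d^*}$.

\begin{theorem}\label{thm:tensor}
There is $c_m>0$ such that the following hold for every law $P$.
\begin{enumerate}
\item[(a)] If $\tau_0\le c_m\mins$, then Proposition~\ref{prop:main} and Theorems~\ref{thm:any} and~\ref{thm:upper} hold for the local variant.
\item[(b)] Run the initial variant from zero with $\tau_0\ge\fro{M^*}$ and iteration limit $L_0\ge\log_2(\tau_0/(c_m\mins))$. Suppose that $\PP(|\xi|\le c_m\mins)\ge C\sqrt{D_0/n_0}$. With probability at least $1-CL_0e^{-\min_jd_j}$, its output $M_l$ satisfies
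\[
\fro{M_l-M^*}\le2^{-l}\tau_0\le c_m\mins .
\]
\end{enumerate}
\end{theorem}

Part (b) supplies both inputs of part (a). If $\PP(|\xi|\le c_m\mins)\ge3/4$, Lemma~\ref{lem:init} shows that $O(D_0\log(2\kappa\bar r))$ observations suffice for initialization. Theorem~8 of \citet{S22} requires $n\gtrsim\kappa^6\bar r^2\sqrt{d^*}\log(\max_jd_j)$ and a finite $2+\eps$ moment. When the noise is much larger than $\mins$, their separate signal-to-noise condition can have a better dependence on $\bar r$ than ours.

\appendix
\section{Proof of Proposition~\ref{prop:main}}
Let $\BB=\{W\in\MM_{2r}:\fro W\le1\}$. Condition on $M_0$ and $\tau_0$, and apply Lemma~\ref{lem:unif} at each of the $L$ scales. It suffices to analyze one iteration on the resulting event. Rescale so that $\tau=1$, and suppose that $\Delta=M_l-M^*\in\BB$. Put $t=\fro\Delta$ and $u=\sqrt{1+t^2}$.

For fixed $\Delta$ and $\vp$, the residual $\xi-\inp X\Delta$ has the law of $\xi+tZ$. Gaussian integration by parts and the inequality $\Lambda_1(y+z)\le e^{|z|}\Lambda_1(y)$ give
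\[
\EE\hat A=A_u,\qquad \EE G=-A_u\Delta,\qquad cV\le\EE\hat V\le CV.
\]
By Lemma~\ref{lem:unif}, each of $\hat A$, $\hat V$ and $\inp GW$, for $W\in\BB$, is within $\epsilon=C(\sqrt{V\delta}+\delta)$ of its expectation. Here $V=V(\vp)$ and $\delta=\delta(\vp)$.

\emph{A certified profile halves the error bound.}
The inequality $cV\le\hat V+\epsilon$ implies $V\le C(\hat V+\delta)$. By \eqref{eq:cert}, $\hat A\ge2(C_0\hat V\delta)^{1/2}$ and $\hat A\ge C_0\delta$. Hence $\epsilon\le C\hat A/\sqrt{C_0}$. Write $M_l+G/\hat A=M^*+E$. Then
\begin{equation}\label{eq:E}
E=\frac{(\hat A-A_u)\Delta+(G+A_u\Delta)}{\hat A},\qquad
\sup_{W\in\BB}\inp EW\le\frac{2\epsilon}{\hat A}\le\eps_0:=\frac{C}{\sqrt{C_0}}.
\end{equation}
Let $\Delta^+=M_{l+1}-M^*$. The optimality of ${\rm SVD}_r$ gives $\fro{\Delta^+-E}\le\fro E$. Therefore $\fro{\Delta^+}^2\le2\inp E{\Delta^+}\le2\eps_0\fro{\Delta^+}$. For large $C_0$ this yields $\fro{\Delta^+}\le1/2$.

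\emph{An informative scale has a certified candidate.}
For a profile satisfying \eqref{eq:inf},
\[
\hat A-\hat V\ge A_u-C(V+\delta)\ge(C_1-C)\delta .
\]
If it is prescribed, it is a certified candidate. Otherwise, set it to zero on each grid cell that has a jump in its interior. There are at most $k(\vp)$ such cells, each of $\hat q$-mass at most $1/n$. The result is a candidate with at most $2k(\vp)$ nonzero jump points. This change does not increase $\hat V$. By \eqref{eq:dp}, it lowers $\hat A$ by at most $Ck(\vp)/n\le C\delta$. So the candidate is certified if $C_1\ge2C_0+C$. Induction on $l$ completes the proof.\qed

\section{Proofs for Applications}
\subsection{Proof of Theorem~\ref{thm:any}}
Take $\vp=\sqrt\delta\,{\rm sign}(\cdot-\theta)$, with $\delta=D/n$ and $\theta=0$ in part (a). The hypotheses imply $\delta\le1$. We have $V(\vp)=\delta$, $\delta(\vp)\le\delta$ and
\[
A_u(\vp)=2\sqrt\delta\,\tau p_u(\theta)\ge c\sqrt\delta\,\PP(|\xi-\theta|\le\tau).
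\]
Thus $\tau$ is informative whenever $\PP(|\xi-\theta|\le\tau)\ge C\sqrt\delta$. This proves (a). For (b), cover the given interval by at most $\max\{1,b/\tau\}$ intervals of radius $\tau$. One of them has probability at least $\pi_0/\max\{1,b/\tau\}$. Take $\theta$ to be its center.\qed

\subsection{Proof of Theorem~\ref{thm:upper}}\label{app:upper}
Let $\vp_u$ be the function $s_u=-up_u'/p_u$ clipped to $[-1,1]$. Lemma~\ref{lem:clip} gives
\begin{equation}\label{eq:clip}
A_u(\vp_u)\ge J(u)/4,\qquad V(\vp_u)\le CJ(u)\qquad(\tau\le u\le2\tau).
\end{equation}
Fix $\tau>\rho_P(C_2\delta)$ and $u\in[\tau,\sqrt2\tau]$. Then $J(w)>C_2\delta$ for all $w\ge\tau$. Let $c_0\le1/2$ be a small constant. In each case we construct a profile $\vp$ and a scale $w\ge\tau$ such that
\begin{equation}\label{eq:goal}
A_u(\vp)-C_1\big(V(\vp)+\delta(\vp)\big)\ge(c_0/8-CC_1c_0^2)J(w)-CC_1\delta .
\end{equation}
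Choosing $c_0$ small and then $C_2$ large makes the right side positive, so $\tau$ is informative.

(a) Prescribe the profiles $c_0\vp_w$ for $w=\tau(1+j/n)$, $0\le j<n$. One of these scales satisfies $|w-u|\le\tau/n$. For any profile, $|A_u-A_w|\le\tau\|g_u'-g_w'\|_1\le C/n$. Hence \eqref{eq:clip} gives \eqref{eq:goal}.

(b) The density $p_u$ is log-concave, so $\vp_u$ is nondecreasing. Round its values toward zero to the set $\{0\}\cup\{\pm2^{-j}:0\le j\le\log_2n\}$. The resulting step function $\chi$ has at most $C\log n$ jumps. Moreover $|\chi|\le|\vp_u|$ and $\chi s_u\ge\vp_us_u/2-2|s_u|/n$. Since $\int|s_u|p_u\le1$, the profile $c_0\chi$ satisfies \eqref{eq:goal} with $w=u$.

(c) Put $w=\sqrt{u^2+\tau^2}$, $\chi=\vp_w\mathbf 1\{wp_w\ge1/n\}$ and $\phi=c_0\,\chi*g_\tau$. We have $wp_w\le1$. Integrating over each interval on which $p_w$ is monotone gives
\[
w\int_{\{wp_w<1/n\}}|p_w'|\le\frac{2\nu}n,\qquad
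\int|\chi|\le w\int_{\{wp_w\ge1/n\}}\frac{|p_w'|}{p_w}\le2\nu w\log n .
\]
We now use $p_u*g_\tau=p_w$, Jensen's inequality, $\Lambda_\tau*g_\tau\le C\Lambda_\tau$ and $\|g_\tau'\|_1\le1/\tau$. Together with \eqref{eq:clip}, they yield
\[
A_u(\phi)=c_0A_w(\chi)\ge c_0\Big(\frac{J(w)}4-\frac{2\nu}n\Big),\qquad
V(\phi)\le Cc_0^2J(w),\qquad \int|\phi'|\le C\nu\log n .
\]
Let $h=(\nu\log^2n/n)^{1/3}$. Since $C_2h^2<J(w)\le1$, we have $h\le1/2$. For $U$ uniform on $[0,1]$, define the random profile $\vp=h\lfloor\phi/h+U\rfloor$. Pointwise, $\EE_U\vp=\phi$ and $\EE_U\vp^2\le\phi^2+h^2$. Its jumps occur where $\phi/h+U$ is an integer. The area formula therefore gives $\EE_Uk(\vp)\le h^{-1}\int|\phi'|$, and so $\EE_U\delta(\vp)\le D/n+Ch^2$. Thus \eqref{eq:goal} holds on average over $U$, and hence for some step profile.\qed

\subsection{Proofs of Theorem~\ref{thm:lower} and Corollary~\ref{cor}}
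Put $K(t)=\int_0^tJ(s)\,ds/s=\frac12\int_0^{t^2}I(p_{\sqrt v})\,dv$. Convolution does not increase Fisher information, so $K(\sqrt v)$ is concave in $v$.

Let $\mathcal I$ denote mutual information. We first show that $\mathcal I(Z;\xi+sZ)\le K(s)$. Since entropies on the line may be infinite, we reduce modulo $T>0$. The wrapped density of $p_w$ is smooth and positive, and its Fisher information is at most $I(p_w)$. Let $Z'$ be another independent standard normal variable. De Bruijn's identity on the circle gives
\[
\mathcal I\big(Z;(\xi+wZ'+sZ)\bmod T\big)\le\frac12\int_{w^2}^{w^2+s^2}I(p_{\sqrt v})\,dv\le K(s).
\]
Take representatives in $[-T/2,T/2)$, and let $T\to\infty$ and $w\to0$. The claim follows because mutual information is weakly lower semicontinuous.

Let $N=rd_1$. Draw the first $r$ columns of $M^*$ with i.i.d.\ $N(0,t^2/N)$ entries, and set the other columns to zero. The observations are independent given $M^*$, so concavity gives
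\[
\mathcal I(M^*;{\rm data})\le n\,\EE K\Big(t\sqrt{\chi_N^2/N}\Big)\le nK(t)\le N .
\]
By Anderson's inequality and a Chernoff bound, every ball of radius $t/100$ has prior mass at most $\PP(\chi_N^2\le10^{-4}N)\le(10^{-4}e)^{N/2}\le e^{-4N}$. Fano's inequality then bounds the Bayes probability of $\fro{\hat M-M^*}\le t/100$ by $(N+\log2)/(4N)<1/2$. This proves the theorem.

For the corollary, we may assume $\rho_P(C_2\delta)>0$. Take any $t$ with $J(t)\le C_2\delta$. Then $J(t)\le1/a$, so Assumption~\ref{ass} gives $K(c't)\le a(c')^\alpha C_2\delta/\alpha$ for $c'\le1$. This is at most $rd_1/n$ for a suitable $c'=c'(a,\alpha)$. Apply the theorem at $c't$, with $t$ close to $\rho_P(C_2\delta)$.\qed

\subsection{Proof of Lemma~\ref{lem:ex}}
For any density $p$, symmetry of $Z$ gives $tp_t'(y)=\frac12\EE[Z\{p(y+tZ)-p(y-tZ)\}]$. Factor the difference into the difference and the sum of the square roots. The Cauchy--Schwarz inequality then gives
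\begin{equation}\label{eq:JH}
J(t)\le\EE[Z^2H(2tZ)].
\end{equation}

(a) By Pr\'ekopa's theorem, $H=2(1-e^{-\ell})$, where $\ell$ is even and convex with $\ell(0)=0$. Hence $H$ is nondecreasing on $[0,\infty)$, and $H(s)\le2(s/t)H(t)$ whenever $s\le t$ and $H(t)\le1$. It remains to prove $J\asymp H$. Since $\sqrt H$ is subadditive, $H(zt)\le(1+|z|)^2H(t)$. So \eqref{eq:JH} gives $J\le CH$.

For the reverse inequality, let $\psi(y)=\{p(y-t)-p(y)\}/\{p(y-t)+p(y)\}$. By log-concavity, it extends to a nondecreasing map from $\RR$ to $[-1,1]$. Put
\[
S=\EE[\psi(\xi+t)-\psi(\xi)]=\int\frac{(p(y-t)-p(y))^2}{p(y-t)+p(y)}\,dy\in[H(t),2H(t)].
\]
Since $tp_t(y)\ge g_1(1)\PP(y-t\le\xi\le y)$, we get $-t\int\psi p_t'=t\int p_t\,d\psi\ge g_1(1)S$. Also $\int\psi^2p_t\le2\int\psi^2p+2\EE H(tZ)\le CS$. By Cauchy--Schwarz, $g_1(1)^2S^2\le CS\,J(t)$. Thus $J\ge cH$.

(b), (c) Fisher information is weakly lower semicontinuous, and $J(t)$ is the information of $\xi/t+Z$. Hence $J(t)\to1$ as $t\to\infty$. Since $J(t)/t^2$ is positive and nonincreasing, $\inf_{t\ge1}J(t)>0$. Assumption~\ref{ass} therefore follows once $J(t)\asymp t^\alpha$ near zero.

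In case (b), monotonicity and lower semicontinuity give $I(p_t)\to I(p)$. In case (c), $\sqrt p$ is bounded and has bounded variation. So $H(t)=O(|t|)$, and \eqref{eq:JH} gives $J(t)=O(t)$. At a jump point $y_0$ we have $tp_t'(y_0+tx)\to\{p(y_0+)-p(y_0-)\}g_1(x)$. Since $p_t\le\sup p$, Fatou's lemma gives $\liminf_{t\to0}J(t)/t>0$.\qed

\subsection{Proof of Theorem~\ref{thm:exact}}
(a) All estimates below are uniform in $M^*$. By Lemma~\ref{lem:init}, $L=O(n)$ with probability tending to one, and then $Le^{-D}\to0$. Theorem~\ref{thm:any}(b) gives $t:=\fro{\tilde M-M^*}=O_p((D/n)^{1/4})$. Also $n'/n\to1$ and $B\to\infty$.

Condition on $\tilde M$, and write $\tilde M-M^*=tU$ with $\fro U=1$. Put $Z_i=\inp{X_i}U$ and $X_i^\perp=X_i-Z_iU$. Then $R_i=\xi_i-tZ_i$.

The functions $\psi$ in Step 2 and their first two derivatives are bounded by $CB^4$. We replace $R_i$ by $\xi_i$ and apply Chebyshev's inequality to the $O(B)$ powers of $\tanh$ that occur. Uniformly in $\psi$, this gives
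\[
|\hat\EE\psi^2(R)-\EE\psi^2(\xi)|+|\hat\EE\psi'(R)-\EE\psi'(\xi)|=O_p\big(B^C(t+n^{-1/2})\big)=o_p(1).
\]
Let $s=-p'/p$ be the score of $P$. Then $\EE\psi'(\xi)=\EE[\psi(\xi)s(\xi)]$, so
\[
\EE[\psi^2(\xi)-2\psi'(\xi)]=\|\psi-s\|_{L^2(P)}^2-I .
\]
Polynomials in $\tanh$ are dense in $L^2(P)$. Hence $\|\hat\psi-s\|_{L^2(P)}=o_p(1)$, and both $\hat\EE\hat\psi^2(R)$ and $\hat\EE\hat\psi'(R)$ tend to $I$ in probability. Thus $\hat s^2=(1+o_p(1))d_1/(nI)$.

The matrices $X_i^\perp$ are independent of all the $(\xi_i,Z_i)$, and hence of $\hat\psi$ and $\hat s$. Adding an independent Gaussian coordinate in the direction $U$, we obtain the exact representation
\[
\bar M=M^*+\hat sW+bU,\qquad
b=\frac{\hat\EE[t\hat\psi'(R)+Z\hat\psi(R)]}{\hat\EE\hat\psi'(R)}-\hat s\inp WU .
\]
Here $W$ has i.i.d.\ $N(0,1/d_1)$ entries and is independent of $\hat s$. For each fixed $\psi=\tanh^j$, Stein's identity gives $\EE[t\psi'(R)+Z\psi(R)]=0$. By Chebyshev's inequality and linearity, $b=O_p(B^Cn^{-1/2})$. This is $o_p(\hat s)$, because $B\le1+\log d_1$.

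By Lemma~\ref{lem:den}, $f_\eta$ is Lipschitz. The term $bU$ therefore changes $\hat M/\hat s$ by $o_p(1)$. By the Gaussian Poincar\'e inequality, $\fro{f_\eta(M^*/\hat s+W)-M^*/\hat s}$ has variance $O(1/d_1)$ given $\hat s$. The risk bound of Lemma~\ref{lem:den} now gives
\[
\fro{\hat M-M^*}^2\le\hat s^2r\big(1+\beta+\eta^2+o_p(1)\big)\le\big(1+\eta^2+o_p(1)\big)\frac{r(d_1+d_2)}{nI}.
\]
Since $\eta^2<\eta$ and $r=o(d_1)$, part (a) follows.

(b) Put $N=r(d_1+d_2-r)$, $a^2=4\pi^2/(\eta nI)$ and $\lambda=Ca\sqrt{N/\eta}$. For $\theta=(\Theta_1,\Theta_2,\Theta_3)\in[-a,a]^N$, define
\[
M(\theta)=\begin{pmatrix}\lambda I_r+\Theta_1&\Theta_2\\ \Theta_3&\Theta_3(\lambda I_r+\Theta_1)^{-1}\Theta_2\end{pmatrix}\in\MM_r .
\]
For large $C$ we have $\|M(\theta)\|\le2\lambda$, and $\fro{\partial_jM(\theta)}^2\le1+\eta/4$ for every coordinate $j$. The Fisher information of the sample for $\theta_j$ is $nI\fro{\partial_jM(\theta)}^2$.

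Give the coordinates independent priors with density $a^{-1}\cos^2(\pi x/(2a))$ on $[-a,a]$. This density has information $\pi^2/a^2=\eta nI/4$. Read $\hat\theta$ from the three corresponding blocks of $\hat M$, and clip it to $[-a,a]^N$. Then $\|\hat\theta-\theta\|_2\le\fro{\hat M-M(\theta)}$.

The van Trees inequality \citep{GL} bounds the Bayes risk of a coordinate from below by the reciprocal of the sum of the mean sample information and the prior information. Hence
\[
\EE\|\hat\theta-\theta\|_2^2\ge(1-\eta/2)\frac N{nI},\qquad\text{while}\qquad
\|\hat\theta-\theta\|_2^2\le4a^2N=\frac{16\pi^2}\eta\cdot\frac N{nI}.
\]
So the loss exceeds $(1-\eta)N/(nI)$ with Bayes probability at least $\eta^2/(32\pi^2)$.\qed

\subsection{Proof of Proposition~\ref{prop:no}}
(a) Let $P$ be uniform on $10n^2$ independent uniform points of $[0,1]$. Averaged over $P$, the law of the noise vector is within $1/20$ in total variation of i.i.d.\ uniform noise. Indeed, the two can be coupled to agree unless a point is drawn twice. For uniform noise, $H(t)\le2|t|$, so $J(t)\le Ct$ by \eqref{eq:JH}. Theorem~\ref{thm:lower} gives an $M^*$ at which the error exceeds $cd/n$ with probability at least $1/2$. For some realization of $P$, this probability is at least $1/3$.

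Now let a finitely supported $P$ be known. The $n\times d$ design matrix is almost surely injective. Since $n>d$, its range almost surely contains none of the finitely many nonzero differences of possible noise vectors. So $M^*$ is the only parameter whose residuals all lie in the support of $P$.

(b) Let $P_d$ be the law of $\zeta+N$, where $N$ is independent of $\zeta$ and uniform on $\{1,\dots,d^4\}$. Then
\[
\EE\cos\big(2\pi(Y-\inp XM)\big)=\exp\big(-\pi/4-2\pi^2\fro{M-M^*}^2\big).
\]
With probability tending to one, the least squares estimator is within $2d^4$ of $M^*$. Maximize the empirical mean of the cosine over the points of $d^{-2}\mathbb Z^d$ within $3d^4$ of that estimator. These points lie among the $e^{O(d\log d)}$ lattice points within $5d^4$ of $M^*$. By Hoeffding's inequality, their empirical means are uniformly within $o_p(1)$ of the expectations. One of the points is within $d^{-3/2}$ of $M^*$. The maximizer therefore has error $o_p(1)$.

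Given CLWE samples $(x_i,z_i)$ with $z_i\in[0,1)$, set $Y_i=z_i+N_i$ for independent copies $N_i$ of $N$. Then
\[
Y_i=\inp{x_i}\theta+\zeta_i+\big(N_i-\lfloor\inp{x_i}\theta+\zeta_i\rfloor\big).
\]
The integer shift changes the law of one observation by $O(d^{-7/2})$ in total variation. So $d^2$ such pairs are within $o(1)$ of model \eqref{eq:model} with $M^*=\theta$ and noise $P_d$.

Run the supposed estimator on these pairs. Then average $\cos(2\pi(z-\inp x{\hat M}))$ over $d$ fresh samples. Under CLWE, the average exceeds a positive constant with probability at least $1/2-o(1)$. Under the uniform alternative it is $o_p(1)$. This is a polynomial-time distinguisher.\qed

\section{Proofs for Initialization and Tensors}
\subsection{Proof of Lemma~\ref{lem:init}}
If $M^*\ne0$, conditioning on $\xi$ gives $\PP(|Y|<\fro{M^*}/2)\le\PP(|Z|\le1/2)<0.39$. If $M^*=0$, the lower bound on $\tau_0$ is trivial. Also $\PP(|Y|\le q+2\fro{M^*})\ge\frac34\PP(|Z|\le2)>0.7$. Apply Hoeffding's inequality to both events.\qed

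\subsection{Proof of Theorem~\ref{thm:tensor}}
Let $\BB$ now be the set of tensors with Tucker rank at most $2\mathbf r$ and norm at most one. It satisfies the covering bound \eqref{eq:cover}, with $C$ depending on $m$ \citep{RSS}. Lemmas~\ref{lem:chain} and~\ref{lem:unif} therefore still hold. So do \eqref{eq:E} and the existence of a certified candidate at informative scales. We only have to show that a certified step halves the error bound. In the original units, $M_l+\tau G/\hat A=M^*+E$ with $\sup_{W\in\BB}\inp EW\le\eps_0\tau$.

(a) Since $M_l\in\TT_l$, the argument of ${\rm HOSVD}_{\mathbf r}$ is $S=\mathcal P_{\TT_l}(M^*+E)$. Tangent vectors have rank at most $2\mathbf r$, so $\fro{\mathcal P_{\TT_l}E}\le\eps_0\tau$. For $\tau\le\mins/(16m(m+3))$, the curvature bound of \citet{KL}, in the form recorded by \citet{S22}, gives
\[
\fro{\mathcal P_{\TT_l}^\perp(M_l-M^*)}\le8m(m+3)\tau^2/\mins .
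\]
Moreover $\fro{{\rm HOSVD}_{\mathbf r}(S)-S}\le\sqrt m\,\fro{S-M^*}$ \citep{DDV}. Hence
\[
\fro{M_{l+1}-M^*}\le(1+\sqrt m)\big(\eps_0+8m(m+3)c_m\big)\tau\le\tau/2
\]
for large $C_0$ and small $c_m$.

(b) Condition on the earlier batches. Put $T=M^*+E$ and fix a mode $j$. Let $A=M^*_{(j)}$, and let $\Pi$ project onto the sum of the row spaces of $A$ and $(M_l)_{(j)}$. A tensor whose $j$-th matricization has its rows in this space has Tucker rank at most $2\mathbf r$. So $N=E_{(j)}\Pi$ satisfies $\fro N\le\eps_0\tau$.

The residuals, and hence the chosen profile, depend only on the noise and on the matrices $(X_i)_{(j)}\Pi$. Given these, $E_{(j)}(I-\Pi)$ has the law of $\sigma\Gamma(I-\Pi)$. Here $\Gamma$ is a standard Gaussian matrix and
\[
\sigma^2=\frac{\tau^2\sum_i\psi^2(R_i)}{n_0^2\hat A^2}\le\frac{C\tau^2\hat V}{n_0\hat A^2}\le\frac{C\eps_0^2\tau^2}{D_0}.
\]
We used $\psi^2\le C\vp^2*\Lambda_\tau$ and $\hat A^2\ge4C_0\hat VD_0/n_0$. The standard bound on the extreme singular values of a Gaussian matrix shows that, with probability at least $1-2e^{-d_j}$,
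\[
T_{(j)}T_{(j)}^\top=(A+N)(A+N)^\top+\sigma^2{\rm tr}(I-\Pi)\,I+F,\qquad \|F\|\le C\sigma^2(\sqrt{d^*}+d_j).
\]
In particular $r_j\|F\|\le C\eps_0^2\tau^2$.

Let $Q$ and $\hat Q_j$ project onto the top $r_j$ left singular vectors of $A$ and $T_{(j)}$, respectively. The optimality of $\hat Q_j$ gives $\fro{\hat Q_j(A+N)}^2\ge\fro{Q(A+N)}^2-2r_j\|F\|$. Put $x_j=\fro{(I-\hat Q_j)A}$. Expanding both squares yields
\[
x_j^2\le2x_j\fro N+\fro N^2+2r_j\|F\|,
\]
so $x_j\le C\eps_0\tau$. Consequently
\[
\fro{M_{l+1}-M^*}\le\sum_jx_j+\fro{E\times_1\hat Q_1\cdots\times_m\hat Q_m}\le C\eps_0\tau\le\tau/2 .
\]
By the proof of Theorem~\ref{thm:any}(a), every scale $\tau\ge c_m\mins$ is informative. A union bound over modes and iterations finishes the proof.\qed

\section{Technical Lemmas}
In the first two lemmas $\tau=1$, and $\hat\EE$ is the sample average. By Lemma~3.1 of \citet{CP}, the Frobenius covering numbers of $\BB$ satisfy
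\begin{equation}\label{eq:cover}
\log\mathcal N(\BB,2^{-j})\le CD(j+1)\qquad(j\ge0).
\end{equation}
For a bounded measurable function $\chi$, define the seminorm
\[
\mathcal Z(\chi)=\max_{h,\omega}\ \sup_{\Delta,W\in\BB}\Big|(\hat\EE-\EE)\big[(\chi*h)(\xi-\inp X\Delta)\,\omega(\inp XW)\big]\Big| .
\]
The maximum is over $h\in\{g_1,g_1',\Lambda_1\}$ and $\omega(x)\in\{1,x,|x|\}$. Each such $h$ satisfies $|h|,|h'|\le C\Lambda_1$.

\begin{lemma}[One profile]\label{lem:chain}
For fixed $\chi$ and $x\ge D$, with probability at least $1-e^{-x}$,
\[
\mathcal Z(\chi)\le C\|\chi\|_{(x)},\qquad\text{where }\ \|\chi\|_{(x)}=\sqrt{V(\chi)x/n}+\|\chi\|_\infty\,x/n .
\]
\end{lemma}
\begin{proof}
Put $f=\chi*h$, $b=\|\chi\|_\infty$ and $v=\chi^2*\Lambda_1$. Then $|f|,|f'|\le C\min\{b,\sqrt v\}$. Also $v(y+z)\le e^{|z|}v(y)$ and $\EE v(\xi)=V(\chi)$.

Let $F$ and $F'$ be the summands indexed by $(\Delta,W)$ and $(\Delta',W')$. Put $\varrho=\fro{\Delta-\Delta'}+\fro{W-W'}$ and
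\[
S=|\inp X\Delta|+|\inp X{\Delta'}|,\qquad T=|\inp X{\Delta-\Delta'}|\,(1+|\inp XW|)+|\inp X{W-W'}| .
\]
The mean value theorem gives $|F-F'|\le C\min\{b,\sqrt{v(\xi)e^S}\}\,T$. For integers $q\ge2$ we have $(\EE T^{2q})^{1/(2q)}\le Cq\varrho$, and $\EE e^{2S}\le C$. Since $\xi$ is independent of $X$,
\[
\EE|F-F'|^q\le C^qb^{q-2}V(\chi)\,\EE[e^ST^q]\le q!\,(C\varrho)^qb^{q-2}V(\chi).
\]
Bernstein's inequality gives $|(\hat\EE-\EE)(F-F')|\le C\varrho\|\chi\|_{(y)}$ with probability at least $1-2e^{-y}$.

Now chain from $(0,0)$ along $2^{-j}$-nets of $\BB\times\BB$, using $y=C(j+1)x$ at level $j$. By \eqref{eq:cover}, a union bound covers all links and all nine pairs $(h,\omega)$. The process is continuous, and the links contribute at most $C\sum_j2^{-j}(j+1)\|\chi\|_{(x)}$ in total. Bernstein's inequality bounds the starting term $f(\xi)\omega(0)$ in the same way.
\end{proof}

\begin{lemma}[All profiles]\label{lem:unif}
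With probability at least $1-e^{-D}$, every step profile and every prescribed profile satisfies
\[
\mathcal Z(\vp)+\mathcal Z(\vp^2)\le C\big(\sqrt{V(\vp)\delta(\vp)}+\delta(\vp)\big).
\]
\end{lemma}
\begin{proof}
We have $V(\vp^2)\le V(\vp)$. For prescribed profiles, the claim follows from Lemma~\ref{lem:chain} and a union bound. For step profiles, $k(\vp^2)\le k(\vp)$, so it suffices to bound $\mathcal Z(\vp)$.

Form a deterministic grid from $0$ and the $j/n$-quantiles of $P*\Lambda_1$. Fix $k\ge0$ and put $x_k=C(D+k\log n)$. For a set $S$ of at most $2k$ grid points, consider the step functions with jumps in $S\cup\{0\}$. They form a linear space of dimension at most $2k+2$. Its unit sphere in the norm $\|\cdot\|_{(x_k)}$ has a $1/2$-net with at most $5^{2k+2}$ points.

Apply Lemma~\ref{lem:chain} with $x=x_k$ to these nets, for all of the at most $(n+1)^{2k}$ sets $S$. Apply it also to $\mathbf 1_U$ for each of the at most $(n+2)^k$ unions $U$ of at most $k$ grid cells. For large $C$, the failure probabilities sum over $k$ to at most $e^{-D}/2$. Since $\mathcal Z$ is a seminorm, the bound $\mathcal Z\le C\|\cdot\|_{(x_k)}$ extends from each net to its whole space.

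Let $k(\vp)=k$, and let $U$ be the union of the cells that have a jump of $\vp$ in their interior. Then $\vp\mathbf 1_{U^c}$ belongs to one of the spaces above, so $\mathcal Z(\vp\mathbf 1_{U^c})\le C\|\vp\|_{(x_k)}$. For the remainder, $|(\vp\mathbf 1_U)*h|\le C\,\mathbf 1_U*\Lambda_1$ and
\[
\EE\big[(\mathbf 1_U*\Lambda_1)(\xi-\inp X\Delta)\,|\omega(\inp XW)|\big]\le CV(\mathbf 1_U)\le Ck/n .
\]
Therefore $\mathcal Z(\vp\mathbf 1_U)\le C\mathcal Z(\mathbf 1_U)+Ck/n\le Cx_k/n$. Adding the two bounds proves the claim.
\end{proof}

\begin{lemma}[Clipped score]\label{lem:clip}
The inequalities \eqref{eq:clip} hold for every law $P$.
\end{lemma}
\begin{proof}
Let $Y=\xi+uZ$. Differentiation gives $s_u(y)=\EE[Z\mid Y=y]$ and $us_u'(y)=1-{\rm Var}(Z\mid Y=y)\le1$. Write $s=s_u(Y)$, so that $\EE s^2=J(u)$. For a bounded nondecreasing Lipschitz function $f$, Stein's identity gives
\[
\EE[sf(s)]=\EE[Zf(s_u(Y))]=\EE[f'(s)\,us_u'(Y)]\le\EE f'(s).
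\]
Apply this to truncations of ${\rm sign}(x)(|x|-1)_+$. Monotone convergence gives $\EE[|s|(|s|-1)_+]\le\PP(|s|>1)$. Hence
\[
J(u)=\EE[s\vp_u(Y)]+\EE[|s|(|s|-1)_+]\le2\,\EE[s\vp_u(Y)].
\]
Since $A_u(\vp_u)=(\tau/u)\EE[s\vp_u(Y)]$, the first inequality follows.

For the second, note that $\Lambda_\tau\le C\Lambda_\tau*g_u$ when $u\le2\tau$. Also $\|\sqrt{p_u(\cdot-z)}-\sqrt{p_u}\|_2^2\le z^2I(p_u)/4$. Using $|\vp_u|\le\min\{1,|s_u|\}$, we obtain
\begin{align*}
V(\vp_u)&\le C\iint\vp_u^2(y)\,p_u(y-z)\,\Lambda_\tau(z)\,dy\,dz\\
&\le C\int\Big(2\int\vp_u^2p_u+\frac{z^2I(p_u)}2\Big)\Lambda_\tau(z)\,dz\le CJ(u).\qedhere
\end{align*}
\end{proof}

\begin{lemma}[Gaussian denoising]\label{lem:den}
Fix $\eta\in(0,1)$. The matrix map $f_\eta$ is $(1+2/\eta)$-Lipschitz in Frobenius norm. If $W$ has i.i.d.\ $N(0,1/d_1)$ entries and $r/d_1\to0$, then
\[
\sup_{M\in\MM_r}\EE\fro{f_\eta(M+W)-M}^2\le r\big(1+\beta+\eta^2+o(1)\big).
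\]
\end{lemma}
\begin{proof}
Put $y_+=1+\sqrt\beta$. For $y\ge y_+$ we have $y^2-f_0^2=2(1+\beta)-(1-\beta)^2/y^2$. It follows that
\begin{equation}\label{eq:f0}
y^2-f_0^2(y)\le2(1+\beta)\quad\text{for all }y\ge0 .
\end{equation}
It also follows that $f_\eta(y)=0$ unless $y^2\ge y_+^2+\eta^2$. Where $f_\eta>0$, we have $0\le f_0'\le y/f_0\le1+2/\eta$. A Lipschitz function acts on symmetric matrices with the same Lipschitz constant in Frobenius norm. Applying this to the odd extension of $f_\eta$ and to the symmetric dilation proves the first claim.

Let $y_1\ge y_2\ge\cdots$ be the singular values of $Y=M+W$, and put $f_i=f_\eta(y_i)$. Stein's unbiased risk formula for spectral estimators \citep{CST} states that
\begin{gather*}
\EE\fro{f_\eta(Y)-M}^2=\EE\Big[\sum_i(y_i-f_i)^2+\frac2{d_1}{\rm div}\Big]-d_2,\\
{\rm div}=\sum_i\Big(f_\eta'(y_i)+(d_1-d_2)\frac{f_i}{y_i}\Big)+\sum_{i\ne j}\frac{y_if_i-y_jf_j}{y_i^2-y_j^2}.
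\end{gather*}

We bound the trailing singular values by an argument from rank testing \citep{Schott}. Let $\Pi$ project onto an $r$-dimensional space containing the rows of $M$. Let $Q$ project onto the column space of $Y\Pi$. Then $(I-Q)Y=(I-Q)W(I-\Pi)$, and $Q$ is independent of $W(I-\Pi)$. Therefore
\begin{equation}\label{eq:tail}
\EE\sum_{i>r}(y_i-f_i)^2\le\EE\sum_{i>r}y_i^2\le\frac{(d_1-r)(d_2-r)}{d_1}=d_2-r(1+\beta)+o(r).
\end{equation}

Each quotient in the last sum of ${\rm div}$ lies in $[0,1+2/\eta]$, so ${\rm div}=O(d_1^2)$. Also $0\le y_i-f_i\le3$. The event $\|W\|^2>y_+^2+\eta^2/2$ has probability exponentially small in $d_1$. It thus contributes $o(1)$ to the remaining terms of the risk. Off this event, Weyl's inequality $y_{r+j}\le\sigma_j(W)$ gives $f_i=0$ for $i>r$, and
\[
\frac{\rm div}{d_1}\le O\Big(\frac{r^2}{d_1}\Big)+\sum_{i\le r:\,f_i>0}\frac{f_i}{y_i}\Big\{1-\beta+\frac2{d_1}\sum_{j=1}^{d_2}\frac{y_i^2}{y_i^2-\sigma_j^2(W)}\Big\}.
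\]

The Marchenko--Pastur law $\mu_\beta$ satisfies
\[
1-\beta+2\beta\int\frac{y^2}{y^2-x}\,d\mu_\beta(x)=y^2-yf_0(y)\qquad(y>y_+).
\]
The functions $x\mapsto y^2/(y^2-x)$ with $y^2\ge y_+^2+\eta^2$ are uniformly bounded and uniformly Lipschitz on $[0,y_+^2+\eta^2/2]$. Pass to a subsequence along which $\beta$ converges. If the limit is positive, the Marchenko--Pastur theorem shows that the term in braces is $y_i^2-y_if_0(y_i)+o_p(1)$. If the limit is zero, the same holds because the normalized sum and the integral term are both $O(\beta)$. The error is bounded and is uniform in $M$ and $i$.

The remaining terms of the risk are therefore at most $o(r)$ plus the expectation of
\[
\sum_{i\le r}\big\{(y_i-f_i)^2+2f_i(y_i-f_0(y_i))\big\}
=\sum_{i\le r}\big\{y_i^2-f_0^2(y_i)+(f_i-f_0(y_i))^2\big\}.
\]
By \eqref{eq:f0}, this sum is at most $r\{2(1+\beta)+\eta^2\}$. Adding \eqref{eq:tail} completes the proof.
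\end{proof}

\end{document}
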